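\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide,enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{deft}[theorem]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\widehat{\G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Linf}{L^\infty(\G)}
\newcommand{\Lone}{L^1(\G)}
\newcommand{\Ltwo}{L^2(\G)}
\newcommand{\Cu}{C_0^u(\G)}
\newcommand{\Mu}{M^u(\G)}
\newcommand{\luc}{\mathit{LUC}}
\newcommand{\ruc}{\mathit{RUC}}
\newcommand{\Ww}{\mathbb{W}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\vv}{\mathrm{V}}
\newcommand{\NN}{\mathsf{N}}
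\newcommand{\KK}{\mathsf{K}}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\newenvironment{rlist}
{\begin{enumerate}[label=\textup{(\roman*)}, itemsep=0.5ex]}
{\end{enumerate}}

\begin{document}

\title[Boundaries and powers of contractive quantum measures]
{Poisson boundaries and convolution powers of contractive quantum measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $\omega$ be a quantum measure of norm one on a locally compact quantum group $\G$. We show that the space of fixed points of the associated convolution operator on $\Linf$ is either zero or an equivariant Morita equivalence between the Poisson boundaries of the two absolute values of $\omega$. These boundaries need not be isomorphic. For non-degenerate $\omega$ we determine when the equivalence comes from a group-like unitary. It always does for spread-out measures, but it can fail to for a finitely supported symmetric measure on a classical IN group. We also characterise weak* convergence of the convolution powers of $\omega$, extending the Mukherjea--Derriennic theorem to all locally compact quantum groups.
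\end{abstract}
\maketitle

The bounded functions fixed by convolution with a probability measure on a locally compact group are described by the Poisson boundary. For a complex measure $\omega$ of norm one there may be no non-zero fixed points at all (see \cite{ChL} for the general theory). There is one evident way to produce them: if $\omega=\chi|\omega|$ for a continuous character $\chi$, then the fixed points are exactly the $|\omega|$-harmonic functions multiplied by $\overline{\chi}$. This article asks how far that picture holds in general, for groups and for quantum groups, and what replaces it when it fails.

Poisson boundaries of quantum groups were introduced by Izumi \cite{Izu}, and studied in the locally compact setting by Kalantar, Neufang and Ruan \cite{KNR1,KNR2}. For a contractive quantum measure $\omega$ on $\G$, Salmi and Skalski \cite{SaS} made the fixed point space $\Fix L_\omega\subset\Linf$ of the convolution operator into an abstract $W^*$-TRO with an action of $\G$. The most precise results we know of are due to Neufang, Salmi, Skalski and Spronk \cite{NSSS2}; see \cite{NeS} for variants on $B(\Ltwo)$. They characterised the existence of non-zero fixed points in $\Linf$ and in $C_0(\G)$ through the Ces\`aro means $S_n(\omega)$. Their structure theorem \cite[Theorem 2.7]{NSSS2} states that
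\begin{equation}\label{eq:old}\tag{$*$}
\Fix L_\omega=(\Fix L_{|\omega|})\,u^*\quad\text{for a group-like unitary } u,
\end{equation}
provided that both absolute values $|\omega|$, $|\omega|_\ell$ are non-degenerate and that there is a non-zero fixed point in $\luc^u(\G)$. Smoothing an arbitrary fixed point only gives one in $\ruc^u(\G)$, so the general case was left open unless $\G$ is universally SIN.

Our first main result, Theorem \ref{thm:morita}, is a structure theorem with no assumption on $\G$ or on the norm-one measure $\omega$. \emph{If $\Fix L_\omega$ is non-zero, then it is a $\G$-equivariant Morita equivalence between the Poisson boundaries of $|\omega|$ and $|\omega|_\ell$.} This identifies the linking algebra of the TRO of \cite{SaS}. Morita equivalence cannot be improved to isomorphism: on the dual of $SU_q(2)$ there is a measure for which the two boundaries are $\C$ and $B(\ell^2)$ (Theorem \ref{thm:suq2}).

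Theorem \ref{thm:criterion} determines when \eqref{eq:old} holds, under a weaker non-degeneracy condition which is imposed on $|\omega|$ only. Non-zero fixed points exist precisely when the supremum of $\lim_n\|S_n(\omega)\star\phi\|$ over the unit ball of $\Lone$ equals $1$, and \emph{\eqref{eq:old} holds precisely when this supremum equals $1$ and is attained}. It follows that the continuity hypothesis is superfluous for spread-out measures on arbitrary quantum groups. We also answer two questions left open in \cite[Section 2]{NSSS2}: the SIN assumption can be removed from the description of the fixed point spaces that are sub-TROs of $\Linf$ (Corollary \ref{cor:tro}), and every SIN quantum group is universally SIN (Proposition \ref{prop:sin}). In general, however, \emph{the continuity hypothesis cannot be dropped}. Theorem \ref{thm:counter} gives a non-degenerate symmetric measure, supported on seven points of a classical IN group, which has non-zero fixed points and violates \eqref{eq:old}.

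Finally we treat the convolution powers themselves. Mukherjea \cite{Muk} and Derriennic \cite{Der} proved that the powers of a probability measure on a locally compact group tend to zero weak* as soon as their Ces\`aro means do. Quantum versions were known for non-degenerate states on discrete quantum groups \cite{Ka1} and for duals of groups \cite{Ka2}, \cite[Theorem 7.5]{NSSS2}. Theorem \ref{thm:powers} and Corollary \ref{cor:muk} prove this for every locally compact quantum group, and decide for every contractive $\omega$ whether the powers converge weak*.

Section 1 fixes the notation. Section 2 contains the structure theorem and Section 3 the criterion for \eqref{eq:old}. Section 4 deals with fixed points in $C_0(\G)$ and limits of powers. The counterexamples are in Sections 5 and 6; the latter ends with a question that we leave open.

\section{Preliminaries}

\subsection{Locally compact quantum groups}
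Our references are \cite{KV1,KV2,Kus}, and the notation is that of \cite{NSSS2}. Inner products are linear in the first variable, and $\omega_{\zeta,\zeta'}=\la\,\cdot\,\zeta,\zeta'\ra$. Throughout, $\G$ is a locally compact quantum group with comultiplication $\Delta$ on $\Linf$. The left and right multiplicative unitaries $\ww\in\Linf\wot L^\infty(\hG)$ and $\vv\in L^\infty(\hG)'\wot\Linf$ satisfy
\[
\Delta(x)=\ww^*(1\ot x)\ww=\vv(x\ot1)\vv^*,\qquad x\in\Linf.
\]
The slices $(\id\ot\phi)\vv$, $\phi\in\Lone$, are weak*-dense in $L^\infty(\hG)'$. Both $L^\infty(\hG)$ and $L^\infty(\hG)'$ intersect $\Linf$ in $\C1$, so
\begin{equation}\label{eq:erg}
\Delta(x)=x\ot1\implies x\in\C1 .
\end{equation}

The universal $C^*$-algebra $\Cu$ has comultiplication $\Delta_u$ and reducing morphism $\Lambda\colon\Cu\to C_0(\G)$. We view $M(\Cu)$ inside $\Cu^{**}$, and extend $\Lambda$, functionals and representations normally to the bidual. Let $\Ww\in M(\Cu\ot\mathcal K(\Ltwo))$ be the half-universal lift of $\ww$. Its slices $(\id\ot\omega_{\zeta,\zeta'})\Ww$ span a dense subspace of $\Cu$. With $\Delta_s(x)=\Ww^*(1\ot x)\Ww$ for $x\in\Linf$, we have
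\begin{equation}\label{eq:W}
\Delta_s\circ\Lambda=(\id\ot\Lambda)\circ\Delta_u,\qquad
(\Delta_u\ot\id)\Ww=\Ww_{13}\Ww_{23},\qquad
(\Delta_s\ot\id)\ww=\Ww_{13}\ww_{23}.
\end{equation}

An \emph{action} of $\G$ on a von Neumann algebra $\NN$ is an injective normal unital $*$-homomorphism $\beta\colon\NN\to\NN\wot\Linf$ with $(\beta\ot\id)\beta=(\id\ot\Delta)\beta$. The next fact is known (for $\beta=\Delta$ compare \cite[Lemma 6.4]{KV1}); we include a proof.

\begin{lem}\label{lem:proj}
If $\beta$ is an action of $\G$ on $\NN$ and $p\in\NN$ is a projection with $\beta(p)\le p\ot1$, then $\beta(p)=p\ot1$.
\end{lem}

\begin{proof}
Put $P=\beta(p)$. Then $\vv_{23}(P\ot1)\vv_{23}^*=(\beta\ot\id)\beta(p)\le P\ot1$. So the range of $P$ is invariant under all operators $1\ot(\id\ot\phi)\vv$, and hence under the von Neumann algebra $1\ot L^\infty(\hG)'$. Therefore $P\ot1$ commutes with $\vv_{23}$, that is, $(\beta\ot\id)\beta(p)=(\beta\ot\id)(p\ot1)$. As $\beta\ot\id$ is injective, we are done.
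\end{proof}

\subsection{Convolution operators}
The space $\Mu=\Cu^*$ is a unital Banach algebra under convolution. It contains $\Lone$ as a closed ideal, and $\Lone\star\Lone$ spans a dense subspace of $\Lone$. For $\omega\in\Mu$ and $\phi\in\Lone$ consider the normal maps $L_\omega=(\omega\ot\id)\Delta_s$ and $R_\phi=(\id\ot\phi)\Delta$ on $\Linf$. They satisfy
\[
\phi(L_\omega x)=(\omega\star\phi)(x),\qquad L_{\omega\star\nu}=L_\nu L_\omega,\qquad \Delta L_\omega=(L_\omega\ot\id)\Delta .
\]
Thus $\Fix L_\omega=\{x\in\Linf:L_\omega x=x\}$ is weak*-closed and invariant under every $R_\phi$. We write $S_n(\omega)=\frac1n\sum_{k=1}^n\omega^{\star k}$.

Define weak*-continuous maps $r_\phi,l_\phi\colon\Linf\to\Cu^{**}$ by
\[
\nu(r_\phi(x))=(\nu\star\phi)(x),\qquad \nu(l_\phi(x))=(\phi\star\nu)(x),\qquad \nu\in\Mu .
\]
Both take values in $M(\Cu)$ \cite[Proposition 3.2]{KNR1}, and $r_\phi(C_0(\G))\subset\Cu$ \cite[Lemma 1.1]{NSSS2}. We have $\Lambda r_\phi=R_\phi$, and associativity of convolution gives
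\begin{equation}\label{eq:rl}
r_\phi L_\psi=l_\psi R_\phi,\qquad r_{\phi\star\psi}=r_\phi R_\psi,\qquad l_{\psi\star\phi}=l_\phi L_\psi,\qquad\phi,\psi\in\Lone .
\end{equation}
The spaces $\luc(\G)$, $\ruc(\G)$, $\luc^u(\G)$, $\ruc^u(\G)$ are the closed linear spans of the ranges of the maps $L_\phi$, $R_\phi$, $l_\phi$, $r_\phi$ respectively, with $\phi\in\Lone$. The quantum group is \emph{SIN} if the first two spaces coincide, and \emph{universally SIN} if the last two do.

\begin{prop}\label{prop:sin}
Every SIN quantum group is universally SIN.
\end{prop}

\begin{proof}
Let brackets denote closed linear spans over all $\phi\in\Lone$. By \eqref{eq:rl},
\[
\ruc^u(\G)=[r_\phi(\ruc(\G))]=[r_\phi(\luc(\G))]=[l_\phi(\ruc(\G))]=[l_\phi(\luc(\G))]=\luc^u(\G).\qedhere
\]
\end{proof}

\subsection{Absolute values}
If $\|\omega\|<1$, then $\Fix L_\omega=\{0\}$ and $\|\omega^{\star n}\|\to0$. \emph{From now on $\omega\in\Mu$ has norm one.} By polar decomposition there are a non-degenerate representation $\pi$ of $\Cu$ and unit vectors $\xi,\eta$ with $\omega=\la\pi(\cdot)\eta,\xi\ra$. For any such choice, the absolute values of $\omega$ are the states
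\[
|\omega|=\la\pi(\cdot)\xi,\xi\ra,\qquad |\omega|_\ell=|\omega^*|=\la\pi(\cdot)\eta,\eta\ra,
\]
where $\omega^*(a)=\overline{\omega(a^*)}$; see \cite[Proposition III.4.6]{Tak}. Put $\pi_1=\pi$, $\pi_{n+1}=(\pi_n\ot\pi)\Delta_u$, $\xi_n=\xi^{\ot n}$ and $\eta_n=\eta^{\ot n}$. Then
\begin{equation}\label{eq:vec}
\omega^{\star n}=\la\pi_n(\cdot)\eta_n,\xi_n\ra,\qquad
|\omega|^{\star n}=\la\pi_n(\cdot)\xi_n,\xi_n\ra,\qquad
|\omega|_\ell^{\star n}=\la\pi_n(\cdot)\eta_n,\eta_n\ra .
\end{equation}
For $v\in M(\Cu)$ we write $v.|\omega|=|\omega|(\,\cdot\,v)$.

\section{Fixed points in $\Linf$}

Consider the map $\Theta$ on $M_2(\Linf)$ and its fixed point space $\NN_\omega$, given by
\[
\Theta\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}L_{|\omega|}a&L_\omega b\\ L_{\omega^*}c&L_{|\omega|_\ell}d\end{pmatrix},
\qquad
\NN_\omega=\begin{pmatrix}\Fix L_{|\omega|}&\Fix L_\omega\\(\Fix L_\omega)^*&\Fix L_{|\omega|_\ell}\end{pmatrix}.
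\]
For contractive idempotents on coamenable quantum groups this construction appears in \cite{NSSS1}. We identify the four entries of $\NN_\omega$ with its corners, and write $p_1,p_2$ for the diagonal matrix units. The following proposition uses the arguments that are standard for states \cite{Izu,KNR2}.

\begin{prop}\label{prop:link}
The space $\NN_\omega$, with the inherited norm, involution and weak* topology, is a von Neumann algebra for the product
\begin{equation}\label{eq:prod}
X\circ Y=\operatorname*{w^*-lim}_{n\to\infty}\Theta^n(XY).
\end{equation}
Its diagonal corners are the Poisson boundaries of $|\omega|$ and $|\omega|_\ell$. Applying $\Delta$ entrywise defines an action $\beta$ of $\G$ on $\NN_\omega$.
\end{prop}

\begin{proof}
The map $\Theta$ is the compression of the normal $*$-homomorphism $\id_{M_2}\ot(\pi\ot\id)\Delta_s$ by the isometry $(\zeta_1,\zeta_2)\mapsto(\xi\ot\zeta_1,\eta\ot\zeta_2)$. Hence it is normal, unital and completely positive. A point-weak* cluster point $E$ of its Ces\`aro means is a unital completely positive projection onto $\NN_\omega$. By \cite{CE} the product $E(XY)$ makes $\NN_\omega$ a $C^*$-algebra with the inherited matrix norms. Since $\NN_\omega$ is weak*-closed, it is a von Neumann algebra. For $X\in\NN_\omega$ the Schwarz inequality shows that $\Theta^n(X^*X)$ increases, necessarily to $E(X^*X)$. Polarisation gives \eqref{eq:prod}, and the description of the diagonal corners follows.

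In the same way $\Fix(\Theta\ot\id)\subset M_2(\Linf)\wot\Linf$ is a von Neumann algebra. It consists of the elements all of whose right slices lie in $\NN_\omega$. By \cite[Theorems 7.2.3 and 7.2.4]{ER} it is therefore completely isometric to the von Neumann tensor product $\NN_\omega\wot\Linf$, by a map which preserves right slices. This map is unital, and so it is a $*$-isomorphism. Now $\beta=\id_{M_2}\ot\Delta$ is a normal $*$-homomorphism intertwining $\Theta$ and $\Theta\ot\id$. It thus maps $\NN_\omega$ into $\Fix(\Theta\ot\id)$, and it is multiplicative there by \eqref{eq:prod}. The action equation is the identity $R_\phi R_\psi=R_{\phi\star\psi}$.
\end{proof}

\begin{theorem}\label{thm:morita}
Let $\G$ be a locally compact quantum group and let $\omega\in\Mu$ have norm one. If $\Fix L_\omega\ne\{0\}$, then the elements
\[
x\circ y^*=\operatorname*{w^*-lim}_{n\to\infty}L_{|\omega|}^n(xy^*),\qquad
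x^*\circ y=\operatorname*{w^*-lim}_{n\to\infty}L_{|\omega|_\ell}^n(x^*y),\qquad x,y\in\Fix L_\omega,
\]
span weak*-dense subspaces of $\Fix L_{|\omega|}$ and $\Fix L_{|\omega|_\ell}$ respectively. Thus $\Fix L_\omega$ is a $\G$-equivariant Morita equivalence between the two Poisson boundaries, with linking von Neumann algebra $\NN_\omega$.
\end{theorem}

\begin{proof}
The weak*-closed span of the elements $x\circ y^*$ is an ideal in the von Neumann algebra $\Fix L_{|\omega|}$. Its unit $p\ne0$ is the supremum of the left supports in $\NN_\omega$ of the elements $x\in\Fix L_\omega$. For such $x$ the right slices $R_\phi x$ of $\beta(x)$ lie in $\Fix L_\omega$, so $(p\ot1)\circ\beta(x)=\beta(x)$. Since $\beta$ is a normal $*$-homomorphism, $\beta(p)$ is the supremum of the left supports of the elements $\beta(x)$. Hence $\beta(p)\le p\ot1$, and equality holds by Lemma \ref{lem:proj}. Viewing $p$ as an element of $\Linf$, this says that $\Delta(p)=p\ot1$. By \eqref{eq:erg}, $p$ is a scalar, so it is the unit of $\Fix L_{|\omega|}$. The second claim is the first one for $\omega^*$.
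\end{proof}

\begin{cor}\label{cor:unitary}
Suppose that $\Fix L_\omega\ne\{0\}$. If the two Poisson boundaries are both commutative, or both properly infinite and $\sigma$-finite, then there is $w\in\Fix L_\omega$ with $w\circ w^*=1=w^*\circ w$, and
\[
\Fix L_\omega=(\Fix L_{|\omega|})\circ w .
\]
\end{cor}

\begin{proof}
By the theorem $p_1$ and $p_2$ have central support $1$ in $\NN_\omega$. Under either assumption they are therefore equivalent \cite[Section V.1]{Tak}. Take a partial isometry $w$ from $p_2$ to $p_1$.
\end{proof}

We turn to the existence of fixed points. The next lemma is a standard mean ergodic argument.

\begin{lem}\label{lem:norm}
For every $\phi\in\Lone$,
\[
\lim_{n\to\infty}\|S_n(\omega)\star\phi\|=\max\{|\phi(x)|:x\in\Fix L_\omega,\ \|x\|\le1\}.
\]
So the supremum of this limit over $\|\phi\|\le1$ is $1$ if $\Fix L_\omega\ne\{0\}$, and $0$ otherwise.
\end{lem}

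\begin{proof}
If $x$ is a fixed contraction, then $|\phi(x)|=|(S_n(\omega)\star\phi)(x)|\le\|S_n(\omega)\star\phi\|$. Conversely, choose contractions $x_n$ with $(S_n(\omega)\star\phi)(x_n)=\|S_n(\omega)\star\phi\|$. Every weak* cluster point of $L_{S_n(\omega)}x_n$ is a fixed contraction, and one of them satisfies $\phi(x)=\limsup_n\|S_n(\omega)\star\phi\|$.
\end{proof}

Call $\omega$ \emph{spread out} if $\dist(\omega^{\star m},\Lone)<1$ for some $m\in\N$. This covers all $\omega\in\Lone$, and all $\omega$ if $\G$ is discrete. On a classical group it holds whenever some power of $|\omega|$ is not singular with respect to Haar measure.

\begin{prop}\label{prop:spread}
If $\omega$ is spread out, then $\Fix L_\omega\subset\luc(\G)$, and the following are equivalent:
\begin{rlist}
\item $\Fix L_\omega\ne\{0\}$;
\item $1$ belongs to the spectrum of $\omega$ in $\Mu$;
\item $\|S_n(\omega)\|=1$ for all $n\in\N$.
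\end{rlist}
\end{prop}

\begin{proof}
The norm of $\Mu/\Lone$ is submultiplicative, so $\dist(\omega^{\star n},\Lone)\to0$. For a fixed point $x$ and $\phi\in\Lone$ we have $\|x-L_\phi x\|\le\|\omega^{\star n}-\phi\|\,\|x\|$. Hence $x\in\luc(\G)$.

The implication (i)$\implies$(ii) holds because $\nu\mapsto L_\nu$ is a unital antihomomorphism, and (ii)$\implies$(iii) follows from the spectral mapping theorem. Suppose that (i) fails, and choose $m\in\N$ and $\phi\in\Lone$ with $\|\omega^{\star m}-\phi\|<1$. Then
\[
\|S_n(\omega)\|\le\tfrac{2m}{n}+\|S_n(\omega)\star\omega^{\star m}\|\le\tfrac{2m}{n}+\|\omega^{\star m}-\phi\|+\|S_n(\omega)\star\phi\| .
\]
By Lemma \ref{lem:norm} this is less than $1$ for large $n$.
\end{proof}

\section{Fixed points and group-like unitaries}

A unitary $u\in\Linf$ is \emph{group-like} if $\Delta(u)=u\ot u$, and similarly for unitaries in $M(\Cu)$. The lifting statement in the next lemma is well known, and its last formula is computed as in \cite[Theorem 2.7]{NSSS2}.

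\begin{lem}\label{lem:lift}
The map $v\mapsto u=\Lambda(v)$ is a bijection between the group-like unitaries of $M(\Cu)$ and those of $\Linf$. We have $u^*\in\Fix L_\omega$ if and only if $\omega=v.|\omega|$, and in that case
\[
\Fix L_\omega=(\Fix L_{|\omega|})\,u^*.
\]
\end{lem}

\begin{proof}
If $v$ is group-like, then so is $u=\Lambda(v)$, and $\Delta_s(u)=v\ot u$ by \eqref{eq:W}. So the map is injective. Given a group-like unitary $u\in\Linf$, choose $\phi\in\Lone$ with $\phi(u)=1$ and put $v=r_\phi(u)\in M(\Cu)$. For $\nu\in\Mu$ we have $\Delta(L_\nu u)=L_\nu u\ot u$. Applying \eqref{eq:erg} to $(L_\nu u)u^*$ shows that $L_\nu u$ is a multiple of $u$, and evaluating at $\phi$ gives $L_\nu u=\nu(v)u$. Thus $\Delta_s(u)=v\ot u$, so $v$ is unitary. The identity $L_{\nu\star\nu'}=L_{\nu'}L_\nu$ shows that $v$ is group-like, and $\Lambda(v)=R_\phi u=u$.

Now $L_\omega(u^*)=\omega(v^*)u^*$. If $\omega(v^*)=1$, then $\eta=\pi(v)\xi$, so $\omega=v.|\omega|$; the converse is clear. In that case $L_\omega(yu^*)=(\omega\ot\id)\bigl(\Delta_s(y)(v^*\ot u^*)\bigr)=L_{|\omega|}(y)u^*$ for all $y\in\Linf$.
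\end{proof}

\begin{deft}
A state $\mu\in\Mu$ is \emph{weakly non-degenerate} if $\Lambda(a)=0$ for every $a\in\Cu_+$ such that $\mu^{\star n}(a)=0$ for all $n\in\N$.
\end{deft}

Non-degeneracy in \cite{KNR1,NSSS2} requires $a=0$ instead. The two notions agree for coamenable $\G$. Otherwise no state in $\Lone$ is non-degenerate on $\Cu$, whereas every faithful normal state is weakly non-degenerate. The defining property extends to $y\in M(\Cu)_+$: apply it to $y^{1/2}e_iy^{1/2}$, where $(e_i)$ is an approximate identity of $\Cu$.

The following lemma adapts the computation in the proof of \cite[Theorem 2.7]{NSSS2}.

\begin{lem}\label{lem:key}
Let $|\omega|$ be weakly non-degenerate. If $b\in M(\Cu)$ is a contraction with $\omega^{\star n}(b)=1$ for all $n\in\N$, then $\Lambda(b)$ is a group-like unitary.
\end{lem}

\begin{proof}
Put $\mu=|\omega|$, $c=b^*$ and $u=\Lambda(c)$. By \eqref{eq:vec} we have $\pi_n(c)\xi_n=\eta_n$. So $\mu^{\star n}(1-c^*c)=0$ for all $n$, and $u^*u=1$.

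Let $X=\Delta_u(c)-c\ot c$. Then $(\pi_k\ot\pi_l)(X)(\xi_k\ot\xi_l)=\eta_{k+l}-\eta_k\ot\eta_l=0$, so $(\mu^{\star k}\ot\mu^{\star l})(X^*X)=0$ for all $k,l\in\N$. Weak non-degeneracy gives $\Lambda((\id\ot\mu^{\star l})(X^*X))=0$. Hence, for each state $\phi\in\Lone$, the positive multiplier $(\phi\ot\id)(X^*X)$ is annihilated by all $\mu^{\star l}$, and so by $\Lambda$. Therefore $(\Lambda\ot\Lambda)(X)=0$, that is, $\Delta(u)=u\ot u$.

Finally $p=uu^*$ is a non-zero projection with $\Delta(p)=p\ot p\le p\ot1$. Lemma \ref{lem:proj} gives $p=1$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\omega\in\Mu$ have norm one, with $|\omega|$ weakly non-degenerate. The following are equivalent:
\begin{rlist}
\item $\omega=v.|\omega|$ for a group-like unitary $v\in M(\Cu)$;
\item $\Fix L_\omega=(\Fix L_{|\omega|})u^*$ for a group-like unitary $u\in\Linf$;
\item $L_\omega$ has a non-zero fixed point in $\luc(\G)$;
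\item there are $x\in\Fix L_\omega$ and $\phi\in\Lone$ with $\phi(x)=\|x\|=\|\phi\|=1$;
\item there is $\phi\in\Lone$ with $\|\phi\|=1$ and $\|S_n(\omega)\star\phi\|=1$ for all $n\in\N$.
\end{rlist}
\end{theorem}

\begin{proof}
(i)$\iff$(ii) is Lemma \ref{lem:lift}, and (iv)$\iff$(v) follows from Lemma \ref{lem:norm} and its proof.

(ii)$\implies$(iii), (iv): the unitary $u^*$ is fixed, attains its norm at a vector functional $\phi$, and equals $L_\phi(u^*)$.

(iv)$\implies$(i): the contraction $b=r_\phi(x)\in M(\Cu)$ satisfies $\omega^{\star n}(b)=\phi(L_\omega^nx)=1$ for all $n$. By Lemma \ref{lem:key}, the fixed point $\Lambda(b)=R_\phi x$ is a group-like unitary. Apply Lemma \ref{lem:lift}.

(iii)$\implies$(i): let $x\in\luc(\G)$ be a fixed point of norm one, and choose contractive $\phi_k\in\Lone$ with $\phi_k(x)\to1$. Fix a free ultrafilter $\mathcal U$ on $\N$ and define a linear contraction
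\[
\Phi\colon\Linf\to\Cu^{**},\qquad\Phi(y)=\operatorname*{w^*-lim}_{k\to\mathcal U}r_{\phi_k}(y).
\]
For $\psi\in\Lone$ and $z\in\Linf$, formula \eqref{eq:rl} gives
\[
\Phi(L_\psi z)=l_\psi\Bigl(\operatorname*{w^*-lim}_{k\to\mathcal U}R_{\phi_k}z\Bigr)\in M(\Cu).
\]
So $\Phi$ maps $\luc(\G)$ into $M(\Cu)$. The contraction $b=\Phi(x)$ satisfies $\omega^{\star n}(b)=\lim_k\phi_k(x)=1$ for all $n$. Moreover $\Lambda(b)$ is a weak* limit of the fixed points $R_{\phi_k}x$, so it is fixed. We conclude as before.
\end{proof}

\begin{cor}\label{cor:auto}
Assume one of the following:
\begin{rlist}
\item $|\omega|$ is weakly non-degenerate and $\omega$ is spread out;
\item $|\omega|$ is weakly non-degenerate and $\G$ is SIN;
\item $\Fix L_{|\omega|}=\Fix L_{|\omega|_\ell}=\C1$.
\end{rlist}
Then $\Fix L_\omega\ne\{0\}$ if and only if $\omega=v.|\omega|$ for a group-like unitary $v$, and in that case $\Fix L_\omega=(\Fix L_{|\omega|})\Lambda(v)^*$. Under \textup{(i)}, this happens exactly when $1$ is in the spectrum of $\omega$.
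\end{cor}

\begin{proof}
By Lemma \ref{lem:lift} it suffices to find a group-like fixed point when $\Fix L_\omega\neq\{0\}$. In case (i) use Proposition \ref{prop:spread} and Theorem \ref{thm:criterion}. In case (ii), a non-zero fixed point $x$ yields a non-zero fixed point $R_\phi x\in\ruc(\G)=\luc(\G)$, and Theorem \ref{thm:criterion} applies again.

In case (iii), Corollary \ref{cor:unitary} gives $\Fix L_\omega=\C w$ with $w\circ w^*=1=w^*\circ w$. Hence $\Delta(w)=w\ot z$ for some $z\in\Linf$. Since $\beta$ is a $*$-homomorphism, $z$ is unitary, and by coassociativity it is group-like. Then $\Delta(wz^*)=wz^*\ot1$, so $w$ is a non-zero multiple of $z$ and $z\in\Fix L_\omega$.
\end{proof}

A \emph{$W^*$-sub-TRO} of $\Linf$ is a weak*-closed subspace that contains $xy^*z$ whenever it contains $x,y,z$. For universally SIN quantum groups and non-degenerate $\omega$, the forward implication below is \cite[Corollary 2.8]{NSSS2}.

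\begin{cor}\label{cor:tro}
Let $\G$ be arbitrary and let $|\omega|$ be weakly non-degenerate. Then $\Fix L_\omega$ is a $W^*$-sub-TRO of $\Linf$ if and only if $\dim\Fix L_\omega\le1$. In that case it is zero or spanned by a group-like unitary.
\end{cor}

\begin{proof}
A non-zero $W^*$-sub-TRO contains a non-zero partial isometry, and this attains its norm at a vector functional. So if $\Fix L_\omega$ is one, Theorem \ref{thm:criterion} gives $\Fix L_\omega=(\Fix L_{|\omega|})u^*$. It follows that $\Fix L_{|\omega|}$ is a von Neumann subalgebra of $\Linf$. We show that it is trivial, as in \cite[Theorem 3.6]{KNR1}. Let $p$ be a non-zero projection in it, and let $\phi$ be a normal state with $\phi(p)=1$. Then $|\omega|^{\star n}(r_\phi(1-p))=\phi(1-p)=0$ for all $n$, so $R_\phi(1-p)=0$. As $R_\phi$ is faithful \cite[Lemma 3.4]{KNR1}, $p=1$.

Conversely, if $\dim\Fix L_\omega=1$, then both Poisson boundaries are trivial by Theorem \ref{thm:morita}. Corollary \ref{cor:auto} shows that $\Fix L_\omega$ is spanned by a group-like unitary.
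\end{proof}

\section{Fixed points in $C_0(\G)$ and limits of convolution powers}

In this section convergence in $\Mu$ means weak* convergence, and no non-degeneracy is assumed until Corollary \ref{cor:escape}. Put
\[
t=(\omega\ot\id)\Ww,\qquad a_{\zeta,\zeta'}=(\id\ot\omega_{\zeta,\zeta'})\Ww\in\Cu,\qquad\zeta,\zeta'\in\Ltwo.
\]
By \eqref{eq:W} we have $\omega^{\star n}(a_{\zeta,\zeta'})=\la t^n\zeta,\zeta'\ra$. So $(\omega^{\star n})$ converges, or converges to $0$, exactly when $(t^n)$ does so in the weak operator topology. The same is true of the Ces\`aro means. Let $\Sigma(\omega)$ be the set of eigenvalues of modulus one of $L_\omega|_{C_0(\G)}$. The equivalence of (ii) and (iii) below is part of \cite[Proposition 4.3]{NSSS2}.

\begin{lem}\label{lem:eigen}
For $\lambda\in\T$ the following are equivalent:
\textup{(i)} $\lambda$ is an eigenvalue of $t$;
\textup{(ii)} $\lambda\in\Sigma(\omega)$;
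\textup{(iii)} $S_n(\overline\lambda\omega)$ does not tend to $0$.
\end{lem}

\begin{proof}
(i)$\implies$(ii): if $t\zeta=\lambda\zeta\ne0$, then $t^*\zeta=\overline\lambda\zeta$. By \eqref{eq:W}, $(L_\omega\ot\id)\ww=(1\ot t)\ww$. So $a=(\id\ot\omega_{\zeta',\zeta})\ww\in C_0(\G)$ satisfies $L_\omega a=\lambda a$, and $a\neq0$ for a suitable $\zeta'$.

(ii)$\implies$(iii): if $L_\omega a=\lambda a$ with $a\in C_0(\G)$ and $\phi(a)=1$, then $r_\phi(a)\in\Cu$ and $S_n(\overline\lambda\omega)(r_\phi(a))=1$ for all $n$.

(iii)$\implies$(i) is the mean ergodic theorem for the contraction $\overline\lambda t$.
\end{proof}

Let
\[
\KK=\{\zeta\in\Ltwo:\|t^n\zeta\|=\|\zeta\|=\|t^{*n}\zeta\|\text{ for all }n\in\N\}.
\]
By the Sz.-Nagy--Foia\c{s}--Foguel theorem (\cite{Fog}, \cite[Chapters I and II]{SF}), $\KK$ is a closed subspace reducing $t$, the restriction $t_0=t|_\KK$ is unitary, and $t^n\to0$ weakly on $\KK^\perp$. For classical groups this decomposition was used for a similar purpose in \cite{Mus}. The main point is that weak limits of the powers of $t_0$ lose either all their mass or none.

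\begin{lem}\label{lem:allornone}
Fix an ultrafilter on $\N$, and let $s$, $\sigma_1$, $\sigma_2$ be the limits along it of $t_0^n$ \textup{(}in the weak operator topology\textup{)}, $|\omega|^{\star n}$ and $|\omega|_\ell^{\star n}$. If $s\ne0$, then $s$ is unitary and $\sigma_1,\sigma_2$ are states.
\end{lem}

\begin{proof}
The unitary $U_n=(\pi_n\ot\id)\Ww$ satisfies $\la U_n(\eta_n\ot\zeta),\xi_n\ot\zeta'\ra=\la t^n\zeta,\zeta'\ra$. For $\zeta\in\KK$, comparing norms gives $U_n(\eta_n\ot\zeta)=\xi_n\ot t^n\zeta$ and $U_n^*(\xi_n\ot\zeta)=\eta_n\ot t^{*n}\zeta$. Slicing, we obtain
\begin{align}
\pi_n(a_{\zeta,\zeta'})\eta_n&=\la t^n\zeta,\zeta'\ra\,\xi_n,&&\zeta\in\KK,\ \zeta'\in\Ltwo,\label{eq:one}\\
\pi_n(a_{\zeta,\zeta'})^*\xi_n&=\overline{\la t^n\zeta,\zeta'\ra}\,\eta_n,&&\zeta\in\Ltwo,\ \zeta'\in\KK.\label{eq:two}
\end{align}
Let $\nu$ be the limit of $\omega^{\star n}$ along the ultrafilter. Choose $\zeta,\zeta'\in\KK$ such that $a=a_{\zeta,\zeta'}$ has $\nu(a)=\la s\zeta,\zeta'\ra\ne0$. By \eqref{eq:vec}, \eqref{eq:one} and \eqref{eq:two}, for all $b\in\Cu$,
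\[
\omega^{\star n}(ba)=\omega^{\star n}(a)\,|\omega|^{\star n}(b),\qquad
\omega^{\star n}(ab)=\omega^{\star n}(a)\,|\omega|_\ell^{\star n}(b).
\]
In the limit, $\nu(ba)=\nu(a)\sigma_1(b)$ and $\nu(ab)=\nu(a)\sigma_2(b)$. Letting $b$ run through an approximate identity shows that $\sigma_1$ and $\sigma_2$ are states.

Now let $\zeta\in\KK$ be arbitrary and let $(e_j)$ be an orthonormal basis of $\Ltwo$. Passing to the limit in \eqref{eq:one} gives $\sigma_2(a_{\zeta,e_j}^*a_{\zeta,e_j})=|\la s\zeta,e_j\ra|^2$. Since $\Ww$ is unitary, $\sum_ja_{\zeta,e_j}^*a_{\zeta,e_j}=\|\zeta\|^21$ in the weak* topology of $\Cu^{**}$. Summing over $j$ yields $\|s\zeta\|=\|\zeta\|$. The isometry $s$ lies in the commutative von Neumann algebra generated by $t_0$, so it is unitary.
\end{proof}

A sequence of states $(\mu_n)$ on $\Cu$ is \emph{tight} if for each $\varepsilon>0$ there is $e\in\Cu$ with $0\le e\le1$ and $\mu_n(1-e)<\varepsilon$ for all $n$. This holds whenever the weak* closure of $\{\mu_n\}$ consists of states, by Dini's theorem applied to an increasing approximate identity.

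\begin{theorem}\label{thm:powers}
Let $\G$ be a locally compact quantum group and let $\omega\in\Mu$ have norm one.
\begin{rlist}
\item If $\Sigma(\omega)=\emptyset$, then $\omega^{\star n}\to0$.
\item If $\Sigma(\omega)\ne\emptyset$, then every cluster point of $(\omega^{\star n})$ has norm one, and the sequences $(|\omega|^{\star n})$ and $(|\omega|_\ell^{\star n})$ are tight.
\item The sequence $(\omega^{\star n})$ converges if and only if $\Sigma(\omega)\subset\{1\}$.
\end{rlist}
\end{theorem}

\begin{proof}
If $\KK=\{0\}$, then $t^n\to0$ weakly, and $\Sigma(\omega)=\emptyset$ by Lemma \ref{lem:eigen}. Suppose that $\KK\ne\{0\}$, and let $\mathcal S$ be the weak operator closure of $\{t_0^n:n\in\Z\}$. It is compact, and closed under products and adjoints. By Lemma \ref{lem:allornone}, $\mathcal G=\mathcal S\setminus\{0\}$ consists of unitaries. The weak and strong topologies agree on unitaries, so $\mathcal G$ is a topological group. It is locally compact, being open in $\mathcal S$, and the powers of $t_0$ are dense in it. By Weil's lemma \cite[Theorem 9.1]{HR}, $\mathcal G$ is either infinite cyclic and discrete, or compact.

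In the first case the sequence $(t_0^n)$ has no cluster point in $\mathcal G$, so it tends weakly to $0$. Then $t^n\to0$ weakly, and again $\Sigma(\omega)=\emptyset$.

In the second case $\mathcal G$ is a compact abelian group of unitaries, so the eigenvectors of $t_0$ span a dense subspace of $\KK$. Thus $\Sigma(\omega)\ne\emptyset$. Moreover $\mathcal S=\mathcal G$, so Lemma \ref{lem:allornone} applies to every ultrafilter and gives the tightness. For a cluster point $\nu$ of $(\omega^{\star n})$, the operator $(\nu\ot\id)\Ww$ is unitary on $\KK$, so $\|\nu\|=1$. Finally, $(t^n)$ converges weakly if and only if $t_0=1$, that is, $\Sigma(\omega)=\{1\}$. All three statements follow.
\end{proof}

For states, the equivalence of (i) and (ii) below is the quantum Mukherjea--Derriennic theorem. The equivalence of (iii) and (v) is a simpler form of the last condition in \cite[Proposition 4.3]{NSSS2}.

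\begin{cor}\label{cor:muk}
Suppose that $\Fix L_\omega\ne\{0\}$, as is the case when $\omega$ is a state. The following are equivalent:
\begin{rlist}
\item $\omega^{\star n}\to0$;
\item $S_n(\omega)\to0$;
\item $\Fix L_\omega\cap C_0(\G)=\{0\}$;
\item $|\omega|^{\star n}\to0$;
\item $S_n(|\omega|)\to0$.
\end{rlist}
\end{cor}

\begin{proof}
The implications (i)$\implies$(ii) and (iv)$\implies$(v) are trivial, and (ii)$\iff$(iii) is in Lemma \ref{lem:eigen}. If (i) fails, then $(|\omega|^{\star n})$ is tight by Theorem \ref{thm:powers}, so (v) fails.

It remains to prove (ii)$\implies$(iv). If (iv) fails, the theorem applied to $|\omega|$ shows that $(|\omega|^{\star n})$ is tight. Choose $x\in\Fix L_\omega$ and $\phi\in\Lone$ with $\phi(x)=1$. Then $b=r_\phi(x)\in M(\Cu)$ has $\omega^{\star n}(b)=1$ for all $n$. For $e\in\Cu$ with $0\le e\le1$, formula \eqref{eq:vec} gives
\[
|1-\omega^{\star n}(eb)|=|\la\pi_n(b)\eta_n,\pi_n(1-e)\xi_n\ra|\le\|b\|\,\bigl(|\omega|^{\star n}(1-e)\bigr)^{1/2}.
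\]
For a suitable $e$ this is at most $\frac12$ for all $n$. As $eb\in\Cu$, (ii) fails.
\end{proof}

\begin{cor}\label{cor:escape}
If $\G$ is not compact and $|\omega|$ is weakly non-degenerate, then $\omega^{\star n}\to0$.
\end{cor}

\begin{proof}
Otherwise $t\zeta=\lambda\zeta$ for a unit vector $\zeta$ and some $\lambda\in\T$. Then $(\overline\lambda\omega)^{\star n}(a_{\zeta,\zeta})=1$ for all $n$. By Lemma \ref{lem:key}, $\Lambda(a_{\zeta,\zeta})\in C_0(\G)$ is unitary, so $\G$ is compact.
\end{proof}

For Ces\`aro means of non-degenerate states this is \cite[Corollary 3.9]{KNR1}. For discrete quantum groups and for duals of groups, Kalantar \cite{Ka1,Ka2} obtained, in the positive case, the stronger conclusion that $L_\omega^n\to0$ point-norm on $C_0(\G)$. We do not extend that conclusion here.

\section{Classical case}

Let $G$ be a locally compact group, so that $L_\omega f(g)=\int_Gf(sg)\,d\omega(s)$. The group-like unitaries are the continuous characters. The measure $|\omega|=|\omega|_\ell$ is weakly non-degenerate exactly when its support generates a dense subsemigroup of $G$.

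The Poisson boundary is commutative, so Corollary \ref{cor:unitary} applies to every measure $\omega$ of norm one. Either $\Fix L_\omega=\{0\}$, or there is a single fixed point $w$ such that
\[
h\longmapsto h\circ w=\operatorname*{w^*-lim}_{n\to\infty}L_\omega^n(hw)
\]
is an isometric bijection from the $|\omega|$-harmonic functions onto $\Fix L_\omega$. Formula \eqref{eq:old} says that $w$ can be taken to be a character. We show that this is not always possible.

Recall that $G$ is an IN group if it has a compact neighbourhood of the identity that is invariant under conjugation. Let $K=\{\pm1\}^{\Z^3}$, with the product topology and the shift action $(n\cdot b)_j=b_{j-n}$, and put
\[
G=K\rtimes\Z^3,\qquad(b,n)(b',n')=(b\,(n\cdot b'),n+n').
\]
This group is metabelian and unimodular, and it is IN because $K$ is compact, open and normal. Non-trivial Poisson boundaries on groups of this kind were studied by Jaworski and Raja \cite{JR}. Define $\gamma\in K$ by $\gamma_0=1$ and $\gamma_j=-1$ for $j\ne0$.

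\begin{theorem}\label{thm:counter}
The symmetric measure
\[
\omega=\frac1{12}\sum_{m\in\Z^3,\ |m|=1}\delta_{(1,m)}-\frac12\,\delta_{(\gamma,0)}
\]
on $G$ has norm one and is non-degenerate, and $L_\omega$ has a non-zero bounded continuous fixed point. There is no continuous character $\chi$ of $G$ with $\omega=\chi|\omega|$, so all the conditions of Theorem \ref{thm:criterion} fail.
\end{theorem}

\begin{proof}
The support is symmetric, so the closed semigroup it generates is a group $H$. This group contains $\Z^3$ and the elements $\gamma\,(n\cdot\gamma)$, $n\ne0$, which take the value $-1$ exactly at $0$ and $n$. Letting $n\to\infty$, we see that $H$ contains the element with a single $-1$ at $0$. The shifts of this element generate a dense subgroup of $K$, so $H=G$.

A continuous character of $G$ restricts to a shift-invariant character of $K$. Every continuous character of $K$ is a finite product of coordinates, so the restriction is trivial. Thus $\chi(\gamma,0)=1$ and $\omega\ne\chi|\omega|$.

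Let $P$ be the transition operator of the simple random walk on $\Z^3$. The walk is transient, so its Green function $g=\sum_{k\ge0}P^k\delta_0$ is bounded, and $Pg=g-\delta_0$. The function $c=1+2g(0)-2g$ is therefore bounded, with $c(0)=1$ and $Pc=c+2\delta_0$. Define
\[
f(b,n)=c(n)\,b_n .
\]
We have $f((1,m)(b,n))=c(n+m)b_n$ and $f((\gamma,0)(b,n))=\gamma_nc(n)b_n$. Hence
\[
L_\omega f(b,n)=\tfrac12\bigl(Pc(n)-\gamma_nc(n)\bigr)b_n .
\]
For $n\ne0$ the coefficient of $b_n$ is $\frac12(c(n)+c(n))=c(n)$. For $n=0$ it is $\frac12(3-1)=c(0)$. So $L_\omega f=f$.
\end{proof}

In particular, in Corollary \ref{cor:auto} the spread-out condition cannot be omitted, and SIN cannot be weakened to IN.

\begin{remark}
There is also a counterexample on a Lie group. It is suggested by Brofferio's description of the boundary of a Baumslag--Solitar group inside the real affine group \cite{Bro}. Let $G=\R\rtimes\Z$ with $(b,k)(b',k')=(b+3^kb',k+k')$, and let
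\[
\omega=\tfrac12\delta_{(0,-1)}+\tfrac14\delta_{(0,1)}-\tfrac18\bigl(\delta_{(1,0)}+\delta_{(-1,0)}\bigr).
\]
The support generates the dense subgroup $\Z[\frac13]\rtimes\Z$ as a semigroup. Every continuous character satisfies $\chi(b,0)=\chi(3^{-n}b,0)\to1$, so $\omega\ne\chi|\omega|$. The function $f(b,k)=c_ke^{i\pi3^{-k}b}$ is fixed by $L_\omega$ precisely when $c=Qc$, where
\[
(Qc)_k=\frac{2c_{k-1}+c_{k+1}}{4+\cos(\pi3^{-k})}.
\]
The operator $Q$ is positive and $Q1\le1$. The denominator equals $3$ for $k\le0$, so $d_k=\max(1-2^k,0)$ satisfies $Qd\ge d$. Hence $Q^nd$ increases to a solution $c$ with $d\le c\le1$.
\end{remark}

\section{The dual of $SU_q(2)$}

Fix $0<q<1$ and let $\G$ be the discrete dual of $SU_q(2)$ \cite{Wor}, so that $\Linf=\prod_{n\ge1}M_n(\C)$. In a suitable basis $e_1,e_2$, the $2\times2$ block of $\ww$ is
\[
\begin{pmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{pmatrix},
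\]
where $\alpha,\gamma$ are standard generators of $C(SU_q(2))\subset L^\infty(\hG)$. On $\ell^2=\ell^2(\{0,1,2,\dots\})$ put $S\delta_n=(1-q^{2n})^{1/2}\delta_{n-1}$ and $D\delta_n=q^n\delta_n$. Then $\alpha\mapsto S$, $\gamma\mapsto D$ defines an irreducible representation $\rho$ of $C(SU_q(2))$. The regular representation can be written as
\[
\Ltwo=\ell^2\ot\mathsf H,\qquad\alpha=S\ot1,\qquad\gamma=D\ot z,
\]
where $z$ is a unitary on a Hilbert space $\mathsf H$.

\begin{theorem}\label{thm:suq2}
Define $\omega\in\Lone$ by $\omega(x)=\la x^{(2)}e_2,e_1\ra$, where $x^{(2)}$ is the $2\times2$ block of $x$. Then $\Fix L_{|\omega|}=\C1$, the space $\Fix L_\omega$ is an infinite-dimensional Hilbert space, and the Poisson boundary of $|\omega|_\ell$ is isomorphic to $B(\ell^2)$.
\end{theorem}

\begin{proof}
We have $|\omega|(x)=\la x^{(2)}e_1,e_1\ra$. So $L_{|\omega|}$ is the restriction to $\Linf$ of the unital completely positive map $\Psi(x)=\alpha^*x\alpha+\gamma^*x\gamma$ on $B(\Ltwo)$. On the diagonal algebra $\ell^\infty\ot1$ it acts by
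\[
(\Psi f)(n)=(1-q^{2n})f(n-1)+q^{2n}f(n).
\]
This Markov chain is almost surely absorbed at $0$. Hence $\Psi^k(1-P)\to0$ strongly, where $P$ is the projection onto $\delta_0\ot\mathsf H$.

Let $x\in\Fix L_{|\omega|}$, and let $x_0\in B(\mathsf H)$ be its compression by $P$. Since $\alpha P=0$ and $\gamma P=P(1\ot z)$, compressing the equation $\Psi(x)=x$ gives $x_0=z^*x_0z$. So $y=1\ot x_0$ commutes with $\alpha,\gamma$ and their adjoints. Thus $y\in L^\infty(\hG)'$ and $\Psi(y)=y$. The difference $d=x-y$ is fixed by $\Psi$ and $PdP=0$, so $d=(1-P)d+Pd(1-P)$. For a unit vector $\zeta$, the Cauchy--Schwarz inequality gives
\[
|\la d\zeta,\zeta\ra|=|\la\Psi^k(d)\zeta,\zeta\ra|\le2\|d\|\,\la\Psi^k(1-P)\zeta,\zeta\ra^{1/2}\longrightarrow0 .
\]
Therefore $x=y\in\Linf\cap L^\infty(\hG)'=\C1$.

Next put $U=(\id\ot\rho)\ww\in\Linf\wot B(\ell^2)$ and $x_\zeta=(\id\ot\omega_{\zeta,\delta_0})U$ for $\zeta\in\ell^2$. We have $(\Delta\ot\id)U=U_{13}U_{23}$ and $(\omega^*\ot\id)U=\rho(\gamma)=D$, so $(L_{\omega^*}\ot\id)U=(1\ot D)U$. As $D\delta_0=\delta_0$, it follows that $L_{\omega^*}x_\zeta=x_\zeta$, that is, $x_\zeta^*\in\Fix L_\omega$. If $x_\zeta=0$, then $\la\rho(a)\zeta,\delta_0\ra=0$ for all $a\in C(SU_q(2))$, and $\zeta=0$ by irreducibility. So $\Fix L_\omega$ is infinite-dimensional.

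By Theorem \ref{thm:morita}, $p_1$ is now a minimal projection of $\NN_\omega$ with central support $1$. Hence $\NN_\omega$ is a type I factor. It is infinite-dimensional and has separable predual, which gives the remaining claims.
\end{proof}

Thus for general $\omega$ the space $\Fix L_\omega$ need not even have the same dimension as $\Fix L_{|\omega|}$. The example also shows that, in Corollary \ref{cor:auto}, non-degeneracy cannot be omitted from (i) or (ii), and triviality of one boundary does not suffice in (iii).

The measure in Theorem \ref{thm:suq2} is degenerate, while in Theorem \ref{thm:counter} the unitary $w$ of Corollary \ref{cor:unitary} exists but cannot be chosen group-like. We do not know whether such a $w$ exists for every non-degenerate $\omega$ with $\Fix L_\omega\ne\{0\}$ on every quantum group. It does in the cases covered by Corollaries \ref{cor:unitary} and \ref{cor:auto}.

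\begin{thebibliography}{NSSS2}

\bibitem[Bro]{Bro} S. Brofferio, A construction of the measurable Poisson boundary: from discrete to continuous groups, arXiv:1503.03333.

\bibitem[ChE]{CE} M.-D. Choi and E. G. Effros, Injectivity and operator spaces, \emph{J. Funct. Anal.} \textbf{24} (1977), 156--209.

\bibitem[ChL]{ChL} C.-H. Chu and A. T.-M. Lau, \emph{Harmonic functions on groups and Fourier algebras}, Lecture Notes in Math. 1782, Springer, 2002.

\bibitem[Der]{Der} Y. Derriennic, Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires, \emph{Ann. Inst. H. Poincar\'e} \textbf{12} (1976), 111--129.

\bibitem[EfR]{ER} E. G. Effros and Z.-J. Ruan, \emph{Operator spaces}, Oxford University Press, 2000.

\bibitem[Fog]{Fog} S. R. Foguel, Powers of a contraction in Hilbert space, \emph{Pacific J. Math.} \textbf{13} (1963), 551--562.

\bibitem[HeR]{HR} E. Hewitt and K. A. Ross, \emph{Abstract harmonic analysis I}, second edition, Springer, 1979.

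\bibitem[Izu]{Izu} M. Izumi, Non-commutative Poisson boundaries and compact quantum group actions, \emph{Adv. Math.} \textbf{169} (2002), 1--57.

\bibitem[JaR]{JR} W. Jaworski and C. R. E. Raja, The Choquet--Deny theorem and distal properties of totally disconnected locally compact groups of polynomial growth, arXiv:math/0702407.

\bibitem[Ka$_1$]{Ka1} M. Kalantar, A limit theorem for discrete quantum groups, \emph{J. Funct. Anal.} \textbf{265} (2013), 469--473.

\bibitem[Ka$_2$]{Ka2} M. Kalantar, On iterated powers of positive definite functions, \emph{Bull. Aust. Math. Soc.} \textbf{92} (2015), 440--443.

\bibitem[KNR$_1$]{KNR1} M. Kalantar, M. Neufang and Z.-J. Ruan, Poisson boundaries over locally compact quantum groups, \emph{Internat. J. Math.} \textbf{24} (2013), 1350023.

\bibitem[KNR$_2$]{KNR2} M. Kalantar, M. Neufang and Z.-J. Ruan, Realization of quantum group Poisson boundaries as crossed products, \emph{Bull. Lond. Math. Soc.} \textbf{46} (2014), 1267--1275.

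\bibitem[Kus]{Kus} J. Kustermans, Locally compact quantum groups in the universal setting, \emph{Internat. J. Math.} \textbf{12} (2001), 289--338.

\bibitem[KV$_1$]{KV1} J. Kustermans and S. Vaes, Locally compact quantum groups, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{33} (2000), 837--934.

\bibitem[KV$_2$]{KV2} J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, \emph{Math. Scand.} \textbf{92} (2003), 68--92.

\bibitem[Muk]{Muk} A. Mukherjea, Limit theorems for probability measures on non-compact groups and semigroups, \emph{Z. Wahrscheinlichkeitstheorie Verw. Gebiete} \textbf{33} (1975/76), 273--284.

\bibitem[Mus]{Mus} H. S. Mustafayev, Weight ergodic theorems for probability measures on locally compact groups, arXiv:2302.05199.

\bibitem[NeS]{NeS} M. Nemati and S. Soltani Renani, Harmonic operators on convolution quantum group algebras, arXiv:2405.10910.

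\bibitem[NSSS$_1$]{NSSS1} M. Neufang, P. Salmi, A. Skalski and N. Spronk, Contractive idempotents on locally compact quantum groups, \emph{Indiana Univ. Math. J.} \textbf{62} (2013), 1983--2002.

\bibitem[NSSS$_2$]{NSSS2} M. Neufang, P. Salmi, A. Skalski and N. Spronk, Fixed points and limits of convolution powers of contractive quantum measures, arXiv:1907.07337.

\bibitem[SaS]{SaS} P. Salmi and A. Skalski, Actions of locally compact (quantum) groups on ternary rings of operators, their crossed products, and generalized Poisson boundaries, \emph{Kyoto J. Math.} \textbf{57} (2017), 667--691.

\bibitem[SzF]{SF} B. Sz.-Nagy and C. Foia\c{s}, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, 1970.

\bibitem[Tak]{Tak} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 2002.

\bibitem[Wor]{Wor} S. L. Woronowicz, Twisted $SU(2)$ group. An example of a noncommutative differential calculus, \emph{Publ. Res. Inst. Math. Sci.} \textbf{23} (1987), 117--181.

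\end{thebibliography}
\end{document}
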